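\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ms}{\mathsf}
\newcommand{\mc}{\mathcal}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ty}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\cd}[1]{\lceil#1\rceil}
\newcommand{\ok}{\checkmark}
\newcommand{\U}{\ms{U}}
\newcommand{\N}{\ms{N}}
\newcommand{\W}{\ms{W}}
\newcommand{\Top}{\ms{Top}}
\newcommand{\bool}{\ms{bool}}
\newcommand{\true}{\ms{true}}
\newcommand{\false}{\ms{false}}
\newcommand{\fb}{\ms{b}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\rl}[3]{\mbox{(#1)}~\dfrac{#2}{#3}}

\begin{document}

\title{Size constraints and conditional rewriting in the Calculus of Constructions with universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Blanqui and Riba showed how quantified size constraints ensure the termination of simply typed conditional rewrite systems, and asked for an extension to the polymorphic and dependent type systems of proof assistants. We give such an extension for left-linear constructor rules. Our calculus has an impredicative universe, a cumulative hierarchy above it, types defined by rewriting, and infinitely branching and coinductive data. Universal and existential size quantifiers may carry any constraint and occur anywhere in a type. We prove that, if the rules type-check with decreasing sizes and satisfy a condition on overlaps, then typable terms are strongly normalizing and conversion between them is decidable. If the rules are also exhaustive, the calculus is consistent. Neither confluence nor subject reduction is assumed. The proof uses an untyped model in which computations depend on finitely much information, while types may depend on infinitely much.
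\end{abstract}

\section{Introduction}

A proof assistant based on type theory compares types by computing with them. Suppose that users may define functions and types by rewrite rules, as in the Calculus of Algebraic Constructions \cite{b05}. The system must then make sure that these rules, together with $\beta$-reduction, terminate on all well-typed terms, including open terms in contradictory environments. As an example, take the type of tuples indexed by an interval $[i,n)$, and the tabulation of a dependent function on this interval:
\[
\begin{array}{l@{~\supset~}l@{~\to~}l}
\ms{lt}\,i\,n=\true & \ms{Tup}\,A\,i\,n & \ms{Pair}\,(A\,i)\,(\ms{Tup}\,A\,(\ms{s}\,i)\,n)\\
\ms{lt}\,i\,n=\false & \ms{Tup}\,A\,i\,n & \ms{Unit}\\
\ms{lt}\,i\,n=\true & \ms{tab}\,g\,i\,n & \ms{pair}\,(g\,i)\,(\ms{tab}\,g\,(\ms{s}\,i)\,n)\\
\ms{lt}\,i\,n=\false & \ms{tab}\,g\,i\,n & \ms{unit}
\end{array}
\]
No argument gets smaller. The rules terminate because $n-i$ is positive and decreases as long as the condition is true. Moreover, the first two rules compute a type, and are needed for typing the last two.

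Size-based termination \cite{hps} annotates data types with a measure of their elements. Xi added quantifiers and arithmetic constraints on sizes, for closed call-by-value programs \cite{xi}. Blanqui and Riba carried these over to the strong normalization of conditional rewriting \cite{br}. In their system, the type of $\ms{lt}$ can say when the result is $\true$, and this information can justify a recursive call. Their theorem is about simple types. They set as a long-term goal its extension to the polymorphic and dependent systems on which proof assistants rest. The other work on sizes in rich type systems does not provide this extension:

\begin{itemize}
\item Blanqui's criterion for the Calculus of Algebraic Constructions \cite{b04} has no conditions, no explicit size quantifiers and no universe hierarchy. It assumes confluence.
\item For the sized versions of the Calculus of Inductive Constructions in \cite{bgp,clb}, normalization is conjectured. It is proved for restricted versions in \cite{gs,sac}. Sizes are there built from variables, successor and $\infty$.
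\item Abel and Pientka prove strong normalization with bounded size quantifiers, but without dependent types \cite{ap}. Abel, Vezzosi and Winterhalter treat a predicative dependent theory with universal size quantifiers \cite{avw}.
\item Laarakker, Otten and van den Berg, motivated by the inconsistency of sized types in Agda, prove the consistency of a dependent theory with both size quantifiers \cite{lob}. Their recursive definitions unfold only up to propositional equality, and the principles that relate sized and unsized types are axioms.
\end{itemize}

There are two difficulties. First, an existential type is naturally a union, and reducibility candidates need not be closed under union when there are rewrite rules. For this reason, the function symbols of \cite{br} must return existentially quantified products of base types. One cannot require this when the result type is a variable or is computed. Riba later proved closure under union for orthogonal constructor systems \cite{r08}, but also showed that union elimination can destroy normalization for confluent systems \cite{r07}. Second, the interpretation of dependent types must be invariant under the very rules whose termination is in question.

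We overcome both difficulties and obtain a termination criterion for the Calculus of Constructions with universes, with no restriction on result types (Theorem \ref{thm-crit}). We also obtain consistency (Theorem \ref{thm-cons}). We know of no earlier normalization theorem that combines full dependent types with existential size constraints. On one point we are less general than \cite{br}: left-hand sides must be linear.

We interpret untyped terms in a domain, and types by subsets of this domain, so that unions are harmless. A term whose interpretation is defined terminates. This method is due to Berger \cite{berger} and to Coquand and Spiwack \cite{cs}, who apply it to a predicative theory with unconditional rules. Types are also elements of the domain, as in Miquel's model of impredicative universes \cite{m00}, where continuity is relative to an inaccessible cardinal. The new ingredient is to use both notions of continuity in one domain. Finite information on a result depends only on finite information on the arguments, while a type may depend on much more. The impredicative universe then consists of the types in which membership depends only on the finite pieces of information.

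Section \ref{sec-calc} presents the calculus and Section \ref{sec-model} the model. Section \ref{sec-sn} reduces termination to the computability of the symbols. Section \ref{sec-crit} derives computability from syntactic conditions and gives examples.

\section{A calculus with constrained types}
\label{sec-calc}

{\bf Size annotations.} We work in ZFC with inaccessible cardinals $\kappa_1<\kappa_2<\dots<\kappa_\omega$. Let $\kappa_0$ be the successor cardinal of $2^{\aleph_0}$. {\em Size expressions} $a,b$ are the terms of a many-sorted first-order language with variables $\alpha,\beta,\gamma$. Each sort is interpreted by a non-empty set of fewer than $\kappa_\omega$ elements, written $\ka,\kb$. There are sorts for the natural numbers and for the booleans, a one-element sort whose annotations we omit, and, for $i\in\mathbb{N}$, a sort $ord_i$ interpreted by $\kappa_i$ with its order and successor. A level $j$ {\em admits} a size variable if $j=0$ or the sort of the variable has fewer than $\kappa_j$ elements.

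{\bf Constraints.} {\em Constraints} $C,P$ are first-order formulas of this language. A valuation $\mu$ gives a value to every size variable. We write $C\models P$ if every valuation that satisfies $C$ satisfies $P$.

{\bf Terms.} We are given finitely many {\em symbols} $h$, each with an arity $n_h$. They are divided into constructors $c$, function symbols $f$ and type names $I$. Terms are:
\[
\begin{array}{rl}
t,u,A,B,T ::= & x\mid c\mid f\mid I^a\mid \U_i\mid \Top\mid \lambda x.t\mid t\,u\\
\mid & \Pi x{:}A.B\mid \forall x{:}A.B\mid \forall\vec\alpha|P.T\mid \exists\vec\alpha|P.T
\end{array}
\]
The $\U_i$ ($i\in\mathbb{N}$) are universes, and $\U_0$ is impredicative. The product $\forall x{:}A.B$ is implicit \cite{m01}: its argument is not written. We let $\ms{Q}$ range over $\forall,\exists$, omit $P$ when it is $\top$, and write $A\Rightarrow B$ for a non-dependent $\Pi$. A {\em telescope} $\Delta$ is a sequence of declarations $x:A$ of distinct variables, each marked explicit or implicit. The term $\Pi\Delta.T$ binds them by $\Pi$ or $\forall$ accordingly, and $\forall\Delta.T$ binds them all by $\forall$.

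{\bf Signature.} Every symbol has a declaration $h:[\vec\alpha_h|P_h]\,T_h$, where $P_h$ and $T_h$ have no free variables other than $\vec\alpha_h$. Declarations have the following forms.
\begin{itemize}
\item $I:[\alpha]\,\Pi\Delta_I.\U_{i_I}$, where $\Delta_I$ consists of $n_I$ explicit variables $\vec p$.
\item $c:[\alpha\vec\beta|P_c]\,\forall\Delta_I.\Pi\Delta_c.I^\alpha\vec p$, where $\Delta_c$ consists of $n_c$ explicit variables $\vec y$. We then call $c$ a constructor of $I$.
\item $f:[\vec\alpha|P_f]\,\Pi\Delta_f.V_f$, where $\Delta_f$ has $n_f$ explicit variables $\vec x$ and any number of implicit ones.
\end{itemize}
We write $P_h(\vec a)$, $T_h(\vec a)$ and $\Delta_c(a,\vec\beta,\vec u)$ for the results of substituting for the size variables and for $\vec p$. The term $h^{\vec a}$ is $I^a$ if $h=I$, and is just $h$ otherwise. An {\em instance} is a pair $(h,\vec\ka)$ such that $\vec\ka$ satisfies $P_h$. We assume a type name $\bool:[\alpha]\,\U_0$ with exactly two constructors $\fb:[\alpha|\alpha=\fb]\,\bool^\alpha$, for $\fb\in\{\true,\false\}$.

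\begin{example}
The natural numbers are given by $\N:[\alpha]\,\U_0$, $\ms{0}:[\alpha|\alpha=0]\,\N^\alpha$ and $\ms{s}:[\alpha\beta|\alpha=\beta+1]\,\N^\beta\Rightarrow\N^\alpha$. As in \cite{br}, we write $\N$ for the unsized type $\exists\alpha.\N^\alpha$, and similarly for $\bool$.
\end{example}

{\bf Rewriting.} Patterns are $l::=x\mid c\,l_1\dots l_{n_c}$. We are given finitely many rules
\[
t_1=\fb_1\wedge\dots\wedge t_m=\fb_m\supset f\,l_1\dots l_{n_f}\to r\qquad(m\ge0).
\]
No variable occurs twice in $\vec l$, and the free variables of $\vec t$ and $r$ are term variables of $\vec l$.

Let $E$ be a set of equations $t=\fb$ without free size variables. The relation $\to_E$ is the least relation that is closed under the contexts binding no free variable of $E$, and contains:
\begin{itemize}
\item $(\lambda x.t)\,u\to_E t[u/x]$;
\item $t\to_E\fb$, for $t=\fb$ in $E$;
\item $f\,\vec l\sigma\to_E r\sigma$, for each rule and substitution $\sigma$ such that $t_k\sigma\to_E^*\fb_k$ for all $k$.
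\end{itemize}
We write $A\downarrow_E B$ if $A$ and $B$ have a common reduct, and omit $E$ when it is empty.

A term with a subterm $f\,\vec l\sigma$ {\em calls} $t_k\sigma$ if $t_j\sigma\to^*\fb_j$ for all $j<k$. A term {\em terminates} if it starts no infinite sequence of $\to$-steps and calls. Let $\SN$ be the set of terminating terms. This is stronger than strong normalization since, like operational termination \cite{lmm}, it includes the evaluation of conditions.

{\bf Typing.} Figure \ref{fig-typ} defines the relation $C;\Gamma\vdash_H t:T$. The parameter $H=(G,E)$ serves only for checking declarations and rules. Here $G$ gives, for each symbol $h$, a constraint $G_h(\vec a)$ on the sizes at which $h$ may be used. This constraint may have further free variables. In the full calculus, written $\vdash$, every $G_h$ is $\top$ and $E$ is empty.

The figure omits $C;\Gamma\vdash_H$. A premise $[P;\Delta]\,t:T$ stands for $C\wedge P;\Gamma,\Delta\vdash_H t:T$. The variables $x$ and $\vec\alpha$ introduced by a bracket are not free in $C,\Gamma,H$, and $x$ is not free in its own type. The premise $\mathrm{safe}(t)$ means that either $C\models\exists\vec\alpha P$ or $C;\Gamma\vdash_H t:\Top$. It prevents an unsatisfiable constraint from hiding a looping term. {\em Inert} terms are:
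\[
w::=x\mid\U_i\mid\Top\mid h^{\vec a}\,w_1\dots w_k\mid\lambda x.w\mid\Pi x{:}w.w\mid\forall x{:}w.w\mid\ms{Q}\vec\alpha|P.w
\]
where $k\le n_h$, and $k<n_h$ if $h$ is a function symbol.

\begin{figure}[ht]
\caption{Typing rules\label{fig-typ}}
\small
\begin{gather*}
\rl{var}{x:A\in\Gamma}{x:A}\qquad
\rl{symb}{C\models P_h(\vec a)\wedge G_h(\vec a)}{h^{\vec a}:T_h(\vec a)}\qquad
\mbox{(univ)}~\begin{array}{c}\U_i:\U_{i+1}\\ \Top:\U_0\end{array}\\[1mm]
\rl{cumul}{A:\U_i}{A:\U_{i+1}}\qquad
\rl{conv}{t:A\quad B:\U_i\quad A\downarrow_E B}{t:B}\\[1mm]
\rl{prod}{A:\U_i\quad [x:A]\,B:\U_j\quad j=0\mbox{ or }i\le j}{\Pi x{:}A.B:\U_j\qquad\forall x{:}A.B:\U_j}\\[1mm]
\rl{abs}{A:\U_i\quad[x:A]\,t:B}{\lambda x.t:\Pi x{:}A.B}\qquad
\rl{app}{t:\Pi x{:}A.B\quad u:A}{t\,u:B[u/x]}\\[1mm]
\rl{gen}{A:\U_i\quad[x:A]\,t:B\quad x\notin t}{t:\forall x{:}A.B}\qquad
\rl{inst}{t:\forall x{:}A.B\quad u:A}{t:B[u/x]}\\[1mm]
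\rl{quant}{[P]\,T:\U_j\quad j\mbox{ admits }\vec\alpha\quad\mathrm{safe}(T)}{\ms{Q}\vec\alpha|P.T:\U_j}\\[1mm]
\rl{$\forall$intro}{[P]\,t:T\quad\vec\alpha\notin t\quad\mathrm{safe}(t)}{t:\forall\vec\alpha|P.T}\qquad
\rl{$\forall$elim}{t:\forall\vec\alpha|P.T\quad C\models P[\vec a/\vec\alpha]}{t:T[\vec a/\vec\alpha]}\\[1mm]
\rl{$\exists$intro}{t:T[\vec a/\vec\alpha]\quad C\models P[\vec a/\vec\alpha]\quad\exists\vec\alpha|P.T:\U_i}{t:\exists\vec\alpha|P.T}\\[1mm]
\rl{$\exists$elim}{t:\exists\vec\alpha|P.T\quad C\models\exists\vec\alpha P\quad[P;x:T]\,u:B\quad\vec\alpha\notin u,B}{u[t/x]:B[t/x]}\\[1mm]
\rl{ext}{A:\U_i\quad[x:A]\,t\,x:B\quad x\notin t}{t:\Pi x{:}A.B}\qquad
\rl{size}{t:T[a/\alpha]\quad C\models a=b}{t:T[b/\alpha]}\\[1mm]
\rl{data}{\begin{array}{c}t:I^a\vec u\qquad I^b\vec v:\U_j\qquad|\vec u|=|\vec v|=n_I\qquad\vec\beta,\vec y\mbox{ new}\\
{}[P_c(a,\vec\beta);\Delta_c(a,\vec\beta,\vec u)]\;c\,\vec y:I^b\vec v\quad\mbox{for each constructor $c$ of $I$}\end{array}}{t:I^b\vec v}\\[1mm]
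\rl{bound}{t:\Pi x{:}A.\exists\beta.T\quad A:\U_i\quad\alpha,\beta\mbox{ of sort }ord_i\quad\alpha\mbox{ new}}{t:\exists\alpha.\Pi x{:}A.\exists\beta|\beta\le\alpha.T}\\[1mm]
\rl{irr}{t:T\quad T:\U_0\quad t\approx t'}{t':T}\qquad
\rl{top}{\vec u:\vec A\quad w\mbox{ inert, with free term variables }\vec x}{w[\vec u/\vec x]:\Top}
\end{gather*}
\end{figure}

Subtyping is obtained from the rules that leave the term unchanged. Rule (bound) is an implicit version of an axiom of \cite{lob}. In (irr), $t\approx t'$ means that $t'$ is obtained from $t$ by changing annotations, and by adding or deleting size quantifiers in front of subterms $I^a\vec u$ with $|\vec u|=n_I$. This lets one check a rule as if its type arguments carried sizes.

A term $t$ is {\em typable} if $C;\Gamma\vdash t:T$, where $C$ is satisfiable and each type in $\Gamma$ has some type $\U_i$ under $C$ and the preceding declarations. Annotated abstractions need no separate treatment. Replacing $\lambda x{:}A.t$ by $(\lambda y.\lambda x.t)\,A$, with $y$ new, preserves typing and turns each reduction step into at least one step.

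\section{A model with small and large tokens}
\label{sec-model}

A term will denote a set of tokens, each of which is a piece of information on it. The token $\ok$ says that the term terminates, $\nu$ that it is stuck, and $c$ that it starts with $c$. The token $(c,k,z)$ describes the $k$-th argument of $c$, the token $(e\mapsto z)$ describes a function, and $\cd K$ describes the type generated by $K$.

\begin{definition}[Tokens]
The {\em small} tokens are $\ok$, $\nu$, the constructors $c$, and the $(c,k,z)$ and $(e\mapsto z)$ where $1\le k\le n_c$, $z$ is small and $e$ is a finite set of small tokens. The {\em large} tokens are the $\cd K$ where $K\in V_{\kappa_\omega}$ is a set of sets of tokens, and the $(c,k,z)$ and $(e\mapsto z)$ where $z$ is large and $e\in V_{\kappa_\omega}$ is a set of tokens. A set $e$ is {\em $z$-compact} if $(e\mapsto z)$ is a token.

The tokens $c$ and $(c,k,z)$ have {\em head} $c$. The symmetric relation of {\em conflict} is defined by recursion on rank, and holds in the following cases only:
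\begin{itemize}
\item a token with head $c$ conflicts with every token other than $\ok$ that does not have head $c$;
\item $(c,k,z)$ and $(c,k,z')$ conflict if $z$ and $z'$ do;
\item $(e\mapsto z)$ and $(e'\mapsto z')$ conflict if $z$ and $z'$ do and no token of $e$ conflicts with a token of $e'$;
\item $\cd K$ and $\cd{K'}$ conflict if some member of one of $K,K'$ includes no member of the other.
\end{itemize}
A {\em clique} is a set of tokens without conflict. It is {\em defined} if it contains $\ok$.
\end{definition}

Cliques are ordered by inclusion, and the union of a chain of cliques is a clique. A function $F$ from tuples of cliques to cliques is {\em continuous} if it is monotone and every $z\in F(\vec d)$ belongs to $F(\vec e)$ for some $z$-compact $e_k\subseteq d_k$. In particular, the small tokens of $F(\vec d)$ depend only on the small tokens of $\vec d$. For continuous $F$, let
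\begin{align*}
d\cdot e&=\{z\mid(e_0\mapsto z)\in d\mbox{ for some }e_0\subseteq e\}\mbox{ if $d,e$ are defined, and $\emptyset$ otherwise},\\
\Lambda(F)&=\{\ok\}\cup\{(e\mapsto z)\mid e\mbox{ is a $z$-compact clique and }z\in F(e)\},\\
c(\vec d)&=\{\ok,c\}\cup\{(c,k,z)\mid z\in d_k\}.
\end{align*}
If $F$ has $n$ arguments, $\Lambda^n(F)$ is obtained by applying $\Lambda$ to each of them in turn, and $\Lambda^0(F)=F()$.

\begin{lemma}
\label{lem-op}
\begin{enumerate}
\item These operations return cliques. Application and $c$ are continuous. Continuous functions are closed under composition and under $\Lambda$ in one argument.
\item $\Lambda^n(F)\cdot e_1\cdots e_n$ is $F(\vec e)$ if all the $e_k$ are defined, and is empty otherwise.
\item A defined clique containing $c$ is equal to $c(\vec d)$ for unique cliques $\vec d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(e_0\mapsto z),(e_1\mapsto z')\in d$ with $e_0,e_1\subseteq e$, then $z$ and $z'$ do not conflict. So $d\cdot e$ is a clique. If $(e\mapsto z),(e'\mapsto z')\in\Lambda(F)$ and there is no conflict between $e$ and $e'$, then $z,z'\in F(e\cup e')$. So $\Lambda(F)$ is a clique.

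A token $z$ of $d\cdot e$ already arises from $\{\ok,(e_0\mapsto z)\}$ and $e_0\cup\{\ok\}$, which are $z$-compact. The tokens $z$, $(c,k,z)$ and $(e\mapsto z)$ have the same compact sets, which gives the claims on $c$ and $\Lambda$. For composition, if $e$ is $z$-compact and $e_{z'}$ is $z'$-compact for each $z'\in e$, then $\bigcup_{z'}e_{z'}$ is $z$-compact, by regularity of $\kappa_\omega$ when $z$ is large. Item 2 restates continuity, and item 3 follows from the first two cases of conflict.\qed
\end{proof}

Let $\Omega$ be the least set that contains $\ok$, $\nu$ and $\cd{\{\{\ok\}\}}$, and contains $(\emptyset\mapsto z)$ whenever it contains $z$. It is a clique, and $\Omega\cdot e=\Omega$ for all defined $e$. It will be the value of variables and of stuck terms.

\begin{definition}[Semantic types]
A set of tokens has {\em level} $0$ if all its tokens are small, and level $j$, for $1\le j\le\omega$, if it belongs to $V_{\kappa_j}$. A {\em type of level $j$} is an upward closed set $X$ of defined cliques that contains $\Omega$ and has a {\em support} of level $j$, that is, a set $S$ such that $d\in X$ implies $d\cap S\in X$. A {\em semantic type} is a type of level $\omega$.

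A {\em basis} of $X$ is a set $K\subseteq X$ in $V_{\kappa_\omega}$ such that every element of $X$ includes an element of $K$. Let $\code(X)=\{\cd K\mid K\mbox{ is a basis of }X\}$.
\end{definition}

Levels are cumulative. The union of a basis is a support. Conversely, a support $S$ of level $j$ gives the basis $\{d\in X\mid d\subseteq S\}$, which has fewer than $\kappa_j$ elements.

The set $\code(X)$ is a non-empty clique. A clique $d$ meets $\code(X)$ for at most one semantic type $X$, and we then write $\El(d)=X$. We will constantly use the following consequence:
\begin{equation}
\label{eq-el}
\mbox{if $\El(d)$ exists and $d\subseteq d'$, then $\El(d')=\El(d)$.}
\end{equation}

The set $\mc T$ of defined cliques and the set $\mc N$ of defined cliques containing $\nu$ are types of level $0$. For $j\in\mathbb{N}$, let $\mc U_j$ be the set of defined cliques that contain a token $\cd K$, where $K$ is a basis of a semantic type and $\bigcup K$ has level $j$. Then $\mc U_j$ is a type of level $j+1$, and $\mc U_j\subseteq\mc U_{j+1}$. If $d\in\mc U_j$, then $\El(d)$ has level $j$. If $X$ has level $j$, then every defined clique including $\code(X)$ belongs to $\mc U_j$.

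\begin{lemma}
\label{lem-clos}
Let $j\le\omega$.
\begin{enumerate}
\item The union and the intersection of a non-empty family of types of level $j$ have level $j$, if $j=0$ or the family has fewer than $\kappa_j$ members.
\item Let $X$ be a semantic type, and let $(Y_e)_{e\in X}$ be types of level $j$ such that $e\subseteq e'$ implies $Y_e=Y_{e'}$. If $j=0$ or $X$ has level $j$, then $\bigcap_eY_e$ and
\[
\Pi(X,Y)=\{d\in\mc T\mid d\cdot e\in Y_e\mbox{ for all }e\in X\}
\]
are types of level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, take the union of the supports. For item 2, let $K$ be a basis of $X$, with $\bigcup K$ of level $j$ if $j>0$. In both sets it suffices to let $e$ range over $K$, so item 1 applies to the intersection. The set $\Pi(X,Y)$ is upward closed, and contains $\Omega$ since $\Omega\cdot e=\Omega$. For $e\in K$, let $S_e$ be a support of $Y_e$ of level $j$. Let $S$ consist of $\ok$ and of all the tokens $(e_0\mapsto z)$ such that $e_0\subseteq e$ and $z\in S_e$ for some $e\in K$. For $d\in\Pi(X,Y)$ and $e\in K$, we have $(d\cap S)\cdot e\supseteq(d\cdot e)\cap S_e\in Y_e$. So $S$ is a support. If $j>0$, it has level $j$ by inaccessibility. If $j=0$, it has level $0$ whatever $X$ is, because a token $(e_0\mapsto z)$ is small as soon as $z$ is.\qed
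\end{proof}

\begin{definition}[Interpretation of terms]
\label{def-int}
Let $J$ give a clique $J(f)$ to each function symbol and a clique $J(I,\ka)$ to each instance of a type name. Let $\rho$ map term variables to cliques. We define $\sem t^J_{\mu\rho}$ as follows, omitting the indices that do not change and writing $\ty t$ for $\El(\sem t)$.
\begin{itemize}
\item $\sem x=\rho(x)$,\quad $\sem c=\Lambda^{n_c}(c)$,\quad $\sem f=J(f)$,\quad $\sem{I^a}=J(I,a\mu)$.
\item $\sem{\U_i}=\{\ok\}\cup\code(\mc U_i)$,\quad $\sem\Top=\{\ok\}\cup\code(\mc T)$,\quad $\sem{t\,u}=\sem t\cdot\sem u$.
\item Let $F(e)=\sem t_{\rho[x:=e]}$. Then $\sem{\lambda x.t}$ is $\Lambda(F)$ if some $F(e)$ is defined, and $\emptyset$ otherwise.
\item $\sem{\Pi x{:}A.B}$ and $\sem{\forall x{:}A.B}$ contain $\ok$ if $\sem A$ and $\sem{\lambda x.B}$ are defined. If $X=\ty A$ exists and $Y_e=\ty B_{\rho[x:=e]}$ exists for all $e\in X$, they include $\code(\Pi(X,Y))$ and $\code(\bigcap_eY_e)$ respectively. They contain nothing else.
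\item $\sem{\forall\vec\alpha|P.T}$ and $\sem{\exists\vec\alpha|P.T}$ contain $\ok$ if $\sem T_{\mu[\vec\alpha:=\vec\ka]}$ is defined for some $\vec\ka$. If $\ty T_{\mu[\vec\alpha:=\vec\ka]}$ exists for all $\vec\ka$ with $\mu[\vec\alpha:=\vec\ka]\models P$, they include the code of the intersection and of the union of these types respectively. They contain nothing else. The empty intersection is taken to be $\mc T$, and the empty union $\mc N$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem-int}
$\sem t^J_{\mu\rho}$ is a well-defined clique, continuous in $\rho$ and monotone in $J$. It depends on $\mu$ and $\rho$ only at the free variables of $t$. Moreover, $\sem{t[u/x]}_\rho=\sem t_{\rho[x:=\sem u_\rho]}$ and $\sem{t[a/\alpha]}_\mu=\sem t_{\mu[\alpha:=a\mu]}$.
\end{lemma}

\begin{proof}
By induction on $t$. Lemma \ref{lem-op} covers everything except the codes in the last two clauses. Consider a product. By induction hypothesis and (\ref{eq-el}), Lemma \ref{lem-clos} applies with $j=\omega$, and $X$ and the $Y_e$ do not change when $J$ and $\rho$ grow. Their existence is ensured by one token of $\sem A$ and, for each $e$ in a basis of $X$, one token of $\sem B_{\rho[x:=e]}$. These are fewer than $\kappa_\omega$ tokens, and each requires fewer than $\kappa_\omega$ tokens of $\rho$. This proves continuity. For a size quantifier, use one token for each $\vec\ka$.\qed
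\end{proof}

We write $\rho\models_\mu\Gamma$ if, for each $x:A$ in $\Gamma$, $\ty A_{\mu\rho}$ exists and contains $\rho(x)$. A {\em solution} at $(\mu,\rho)$ of a telescope $\Delta$ with variables $\vec y$ is a tuple $\vec e$ such that $\rho[\vec y:=\vec e]\models_\mu\Delta$. We call $\Delta$ {\em meaningful} if $\ty{\Pi\Delta.\Top}$ exists. This says that, for each $y:A$ in $\Delta$, $\ty A$ exists at every solution of the preceding declarations. If all these types have level $j$, we say that $\Delta$ has level $j$.

\begin{lemma}
\label{lem-tel}
\begin{enumerate}
\item A meaningful telescope remains meaningful, with the same solutions, when $J$ and $\rho$ grow.
\item Its set of solutions is upward closed. If it has level $j$, there is $S$ of level $j$ such that $(e_k\cap S)_k$ is a solution whenever $\vec e$ is.
\item $\ty{\Pi\Delta.T}$ exists iff $\Delta$ is meaningful and $\ty T$ exists at every solution. It then consists of the $d\in\mc T$ whose application to the explicit components of any solution belongs to $\ty T$ at this solution.
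\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the length of the telescope. Item 1 follows from (\ref{eq-el}), and item 3 from Definition \ref{def-int}. For item 2, take a basis $K$ of the first type with $\bigcup K$ of level $j$. For $e\in K$, the induction hypothesis gives a set $S_e$ for the rest of the telescope at $\rho[y_1:=e]$. By item 1, the rest has the same solutions at every $e'\supseteq e$. This gives upward closure, and $S=\bigcup K\cup\bigcup_{e\in K}S_e$ is suitable.\qed
\end{proof}

We now describe the functions that the declarations and the rules induce from a given $J$.

{\bf Type names.} Given $I$, $\ka$ and cliques $\vec e$, consider the telescopes $\Delta_c$ at $(\mu,[\vec p:=\vec e])$, for all constructors $c$ of $I$ and all $\mu\models P_c$ with $\mu(\alpha)=\ka$. If they are all meaningful, let
\[
D_I(\ka,\vec e)=\mc N\cup\{c(\vec d)\mid\vec d\mbox{ is a solution of one of these }\Delta_c\}.
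\]
By Lemmas \ref{lem-op}(3) and \ref{lem-tel}(2), this is a semantic type. A support consists of $\ok$, $\nu$, the $c$, and the $(c,k,z)$ with $z$ in one of the sets $S$. So it has level $j$ if the telescopes have level $j$ and $j$ admits the variables $\vec\beta$ of the constructors. Let $F_{I,\ka}(\vec e)$ be $\{\ok\}\cup\code(D_I(\ka,\vec e))$ if this type exists, and $\{\ok\}$ otherwise.

{\bf Function symbols.} A pattern $l$ {\em matches} $d$ with $\rho$ if $d=\sem l_\rho$ and $\rho(x)$ is defined for each $x$ in $l$. These $\rho(x)$ are then unique. A pattern $c\,\vec l$ {\em clashes} with $d$ if $d$ contains $\nu$ or a constructor $c'\ne c$, or if $d=c(\vec d)$ and some $l_k$ clashes with $d_k$. A condition $t=\fb$ {\em holds} at $\rho$ if $\fb\in\sem t_\rho$, which implies $\sem t_\rho\subseteq\sem\fb$. It is {\em refuted} if $\fb$ clashes with $\sem t_\rho$.

A rule {\em fires} on $\vec d$, with result $\sem r_\rho$, if $\vec l$ matches $\vec d$ with $\rho$ and all its conditions hold. It {\em fails} if some $l_k$ clashes with $d_k$, or if $\vec l$ matches $\vec d$ and some condition is refuted while all the preceding ones hold. It cannot do both. Considering the rules for $f$, let
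\[
F_f(\vec d)=\begin{cases}
\emptyset&\mbox{if some rule neither fires nor fails},\\
\Omega&\mbox{if all the rules fail},\\
\mbox{the intersection of the results}&\mbox{otherwise}.
\end{cases}
\]

\begin{lemma}
\label{lem-cont}
$F_{I,\ka}$ and $F_f$ are continuous, and monotone in $J$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-tel}(1), $D_I(\ka,\vec e)$ does not change once it exists. Its existence requires one token in each of fewer than $\kappa_\omega$ cliques $\sem{\Pi\Delta_c.\Top}$, and Lemma \ref{lem-int} applies.

By Lemma \ref{lem-op}(3), a clash persists when $d$ grows. By linearity, so does a match, with a larger $\rho$. Hence firing and failing persist when $\vec d$ and $J$ grow, and results grow. A clash is due to finitely many small tokens. By Lemma \ref{lem-int}, so is the fact that a condition holds or is refuted. A token $z$ of a result $\sem r_\rho$ arises from some $\rho_0\subseteq\rho$ with defined and $z$-compact values, and then $\sem{\vec l}_{\rho_0}\subseteq\vec d$ is $z$-compact. We conclude by taking a union over the finitely many rules.\qed
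\end{proof}

Let $\Phi(J)$ map $f$ to $\Lambda^{n_f}(F_f)$ and $(I,\ka)$ to $\Lambda^{n_I}(F_{I,\ka})$. Let $J_0$ be empty everywhere, let $J_{\xi+1}=\Phi(J_\xi)$, and take unions at limit ordinals. Since $\Phi$ is monotone, this sequence increases to a fixed point. {\em From now on, $J$ is this fixed point.} No typing assumption was needed to obtain it. By Lemma \ref{lem-op}(2), for $|\vec u|=n_I$:
\begin{equation}
\label{eq-data}
\mbox{if $\ty{I^a\vec u}$ exists, then it is $D_I(a\mu,\sem{\vec u})$.}
\end{equation}

\begin{lemma}
\label{lem-red}
If the equations of $E$ hold at $\rho$ and $t\to_Et'$, then $\sem t_{\mu\rho}\subseteq\sem{t'}_{\mu\rho}$.
\end{lemma}

\begin{proof}
By induction on the definition of $\to_E$. Every clause of Definition \ref{def-int} is monotone in the interpretations of the subterms, which deals with contexts. The case of $E$ is immediate. The case of $\beta$ follows from Lemmas \ref{lem-op}(2) and \ref{lem-int}.

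Consider a step $f\,\vec l\sigma\to_Er\sigma$, and let $\rho'(x)=\sem{x\sigma}_\rho$. Assume that $\sem{f\,\vec l\sigma}_\rho$ is not empty. It is then $F_f(\vec d)$ with $\vec d=\sem{\vec l}_{\rho'}$. Since application is strict, $\vec l$ matches $\vec d$ with $\rho'$. By induction hypothesis, $\sem{t_k}_{\rho'}\subseteq\sem{\fb_k}$, so no condition is refuted. Thus the rule does not fail. As $F_f(\vec d)\ne\emptyset$, it fires, and $F_f(\vec d)\subseteq\sem r_{\rho'}=\sem{r\sigma}_\rho$.\qed
\end{proof}

\begin{lemma}
\label{lem-irr}
If $t\approx t'$, then $\sem t_{\mu\rho}$ and $\sem{t'}_{\mu\rho}$ have the same small tokens.
\end{lemma}

\begin{proof}
The only small token of $F_{I,\ka}(\vec e)$ is $\ok$, so the small tokens of $J(I,\ka)$ do not depend on $\ka$. Consider the function that maps $\rho$ to the small tokens of $\sem t_{\mu\rho}$. By induction on $t$, it depends neither on $\mu$ nor on the annotations, and it is determined by the corresponding functions for the immediate subterms. Finally, $\sem{I^a\vec u}$ has no small token except possibly $\ok$, so a size quantifier in front of it changes nothing.\qed
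\end{proof}

\section{Termination proof technique}
\label{sec-sn}

We first show that defined terms terminate, and then that typable terms are defined. As in \cite{cs}, Girard's candidates \cite{glt} are attached to finite pieces of information and not to types. We never take a union of candidates.

A term is {\em neutral} if it is not an abstraction, a term $c\,\vec u$ with $|\vec u|\le n_c$, or a term $f\,\vec u$ with $|\vec u|<n_f$. A {\em candidate} is a subset of $\SN$ that is closed under $\to$, and contains every neutral term whose one-step reducts are in the candidate and whose calls are in $\SN$. Every candidate contains the variables.

\begin{definition}[Realizability]
For each small token $z$ we define a set $R(z)\subseteq\SN$. A term {\em realizes} a set of tokens $d$ if it belongs to $R(z)$ for all small $z\in d$. Below, constructors are fully applied.
\begin{itemize}
\item $R(\ok)=\SN$.
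\item $R(\nu)=\{t\in\SN\mid t\mbox{ reduces to no }c\,\vec u\}$.
\item $R(c)=\{t\in\SN\mid t\to^*c'\,\vec u\mbox{ implies }c'=c\}$.
\item $R(c,k,z)=\{t\in\SN\mid t\to^*c\,\vec u\mbox{ implies }u_k\in R(z)\}$.
\item $R(e\mapsto z)=\{t\in\SN\mid t\,u\in R(z)\mbox{ for all $u\in\SN$ realizing }e\}$.
\end{itemize}
\end{definition}

By induction on $z$, each $R(z)$ is a candidate. In the first four cases, a reduction from a neutral term to $c\,\vec u$ has at least one step. In the last case, if $t$ is neutral, then $t\,u$ is neutral and all its steps and calls come from $t$ or $u$, so one concludes by induction on $u\in\SN$.

\begin{theorem}
\label{thm-adeq}
If $\sem t_{\mu\rho}$ is defined for some $\mu$ and $\rho$, then $t$ terminates.
\end{theorem}

\begin{proof}
We prove two statements by induction on the ordinal $\xi$.
\begin{description}
\item[$(A_\xi)$] $f$ realizes $J_\xi(f)$, and $I^a$ realizes $J_\xi(I,\ka)$ for all $a$ and $\ka$.
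\item[$(B_\xi)$] If $x\sigma$ realizes $\rho(x)$ for all $x$, then $t\sigma$ realizes $\sem t^{J_\xi}_{\mu\rho}$.
\end{description}
The theorem is $(B_\xi)$ at the fixed point, with $\sigma$ the identity.

We use the following remark. For a symbol $h$ to realize $\Lambda^{n_h}(F)$, it suffices that $h\,\vec u$ realize $F(\vec d)$ whenever $\vec u$ are $n_h$ terminating terms realizing $\vec d$. This follows by downward induction on the number of arguments supplied, since a partial application of $h$ to terminating terms terminates.

{\em $(A_\xi)$ implies $(B_\xi)$.} We proceed by induction on $t$. The remark deals with constructors. Variables, the other symbols and applications are immediate. For universes, $\Top$, products and size quantifiers, the only possible small token is $\ok$. When it is present, the immediate subterms terminate by induction hypothesis, and so does the term.

Consider $\lambda x.t$, where $x$ is fresh for $\sigma$ and some $F(e)$ is defined. Since $x$ realizes $e$, the term $t\sigma$ terminates, and so does $\lambda x.t\sigma$. Let $(e\mapsto z)\in\Lambda(F)$ be small, and let $u\in\SN$ realize $e$. By induction hypothesis, $t\sigma[u/x]\in R(z)$. Hence $t'[u'/x]\in R(z)$ for all reducts $t'$ of $t\sigma$ and $u'$ of $u$. By induction on $(t',u')$, the neutral term $(\lambda x.t')\,u'$ belongs to $R(z)$.

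{\em $(B_\xi)$ implies $(A_{\xi+1})$.} We use the remark. The case of $I^a$ is clear, since $I^a\vec u$ terminates. Let $\vec u\in\SN$ realize $\vec d$, and let $z\in F_f(\vec d)$ be small, where $F_f$ is computed from $J_\xi$. We prove $f\,\vec u\in R(z)$ by induction on $\vec u$. This term is neutral. Steps inside $\vec u$ are covered by the induction hypothesis, and calls from $\vec u$ terminate. It remains to consider a rule with $\vec u=\vec l\sigma$.

An induction on patterns shows that, if $l\sigma$ realizes $d$, then $l$ does not clash with $d$. It also shows that, if moreover $l$ matches $d$ with $\rho$, then $x\sigma$ realizes $\rho(x)$ for each $x$ in $l$. Since $F_f(\vec d)\ne\emptyset$, the rule fires or fails. So $\vec l$ matches $\vec d$ with such a $\rho$, and the first condition that does not hold, if there is one, is refuted.

By $(B_\xi)$, $t_j\sigma$ realizes $\sem{t_j}_\rho$. If $t_j\sigma\to^*\fb_j$, then $\fb_j$ realizes it too, so the $j$-th condition is not refuted. Hence, if $t_k\sigma$ is called, the conditions before the $k$-th hold, and the $k$-th holds or is refuted. In both cases $\sem{t_k}_\rho$ has a small token, so $t_k\sigma\in\SN$. Likewise, if the rule rewrites $f\,\vec u$ to $r\sigma$, then it fires. So $z\in\sem r_\rho$, and $r\sigma\in R(z)$ by $(B_\xi)$.

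Finally, $(A_0)$ is trivial, and at a limit ordinal each token comes from an earlier stage.\qed
\end{proof}

An instance $(h,\vec\ka)$ is {\em computable} if, when $\vec\alpha_h$ has the value $\vec\ka$, $\ty{T_h}$ exists and contains $\sem{h^{\vec\alpha_h}}$. A pair $(\mu,\rho)$ is {\em valid} for $H,C,\Gamma$ if $\mu\models C$, $\rho\models_\mu\Gamma$, the equations of $E$ hold at $\rho$, and every instance $(h,\vec\ka)$ with $\mu\models G_h(\vec\ka)$ is computable.

\begin{theorem}
\label{thm-sound}
If $C;\Gamma\vdash_Ht:T$ and $(\mu,\rho)$ is valid for $H,C,\Gamma$, then $\ty T_{\mu\rho}$ exists and contains $\sem t_{\mu\rho}$.
\end{theorem}

\begin{proof}
By induction on the derivation. By the conventions on variables, the induction hypothesis for a bracketed premise applies to every update of $(\mu,\rho)$ on the introduced variables that satisfies the bracket.

The rules (var), (symb), (app), (inst), (gen), (ext), ($\forall$elim), ($\exists$intro) and (size) follow directly from the definitions and Lemma \ref{lem-int}. The rules (univ) and (cumul) follow from the properties of $\mc U_j$ stated before Lemma \ref{lem-clos}.
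\begin{description}
\item[(conv)] By Lemma \ref{lem-red}, $\sem A$ and $\sem B$ are included in a common clique. Both $\ty A$ and $\ty B$ exist, so they are equal by (\ref{eq-el}).

\item[(prod)] The level is given by Lemma \ref{lem-clos}(2). The product is defined because $\sem A$ and $\sem B_{\rho[x:=\Omega]}$ are.

\item[(abs)] For all $e\in\ty A$, we have $F(e)\in Y_e$. In particular $F(\Omega)$ is defined. So $\sem{\lambda x.t}\cdot e=F(e)\in Y_e$.

\item[(quant), ($\forall$intro)] If some value of $\vec\alpha$ satisfies $P$, we conclude from the first premise and Lemma \ref{lem-clos}(1). Otherwise the quantified type is interpreted by $\mc T$ or $\mc N$, and we only need the subject of the first premise to be defined. In this case, the premise $\mathrm{safe}$ says that it has type $\Top$.

\item[($\exists$elim)] Since $\mu\models\exists\vec\alpha P$, the union is over a non-empty family. So $\sem t_{\mu\rho}\in\ty T_{\mu'\rho}$ for an update $\mu'\models P$ of $\mu$ on $\vec\alpha$. Apply the induction hypothesis to $(\mu',\rho[x:=\sem t_{\mu\rho}])$, and then Lemma \ref{lem-int}.

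\item[(data)] By (\ref{eq-data}), either $\sem t\in\mc N\subseteq\ty{I^b\vec v}$, or $\sem t=\sem{c\,\vec y}$ at an update that satisfies the bracket for $c$.

\item[(bound)] The type $Z(e,\kb)=\ty T_{\mu[\beta:=\kb],\rho[x:=e]}$ exists for all $e\in\ty A$ and $\kb<\kappa_i$. So the type in the conclusion exists. Take a basis $K$ of $\ty A$ with fewer than $\kappa_i$ elements. For $e\in K$, choose $\kb_e$ with $\sem t\cdot e\in Z(e,\kb_e)$. Since $\kappa_i$ is regular, the $\kb_e$ have an upper bound $\ka<\kappa_i$. For $e'\supseteq e$, we have $\sem t\cdot e'\in Z(e,\kb_e)=Z(e',\kb_e)$. So $\ka$ is a witness for $\alpha$.

\item[(irr)] $\ty T$ has a support made of small tokens, and Lemma \ref{lem-irr} applies.

\item[(top)] By induction on $w$ and Lemma \ref{lem-op}(2), $\sem w$ is defined whenever its free variables have defined values.\qed
\end{description}
\end{proof}

\begin{corollary}
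\label{cor-sn}
If all instances are computable, then every typable term terminates, and $\downarrow$ is decidable on typable terms.
\end{corollary}

\begin{proof}
Take $\mu\models C$ and $\rho(x)=\Omega$ for all $x$. Applying Theorem \ref{thm-sound} along $\Gamma$ gives $\rho\models_\mu\Gamma$. So $\sem t_{\mu\rho}$ is defined, and $t$ terminates by Theorem \ref{thm-adeq}.

The finite set of reducts of a terminating term can be computed recursively. For each subterm that is an instance of a left-hand side, test the conditions from left to right by computing their reducts. Then compute the reducts of each one-step reduct. Every recursive invocation follows a call or a reduction step, so the procedure stops.\qed
\end{proof}

\section{Termination criterion}
\label{sec-crit}

It remains to derive computability from conditions that can be checked on the declarations and the rules.

{\bf Assumption:} We are given a well-founded relation $\prec$ on the instances of type names and function symbols, expressed by constraints $(g,\vec\beta)\prec(h,\vec\alpha)$.

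Typically, $\prec$ compares symbols by a precedence, and compares the sizes when the symbols are equivalent. For a type name or function symbol $h$, we write $\vdash^h_E$ for $\vdash_{(G,E)}$, where $G_g(\vec b)$ is the constraint $(g,\vec b)\prec(h,\vec\alpha_h)$, and $G_c(b,\vec b')=G_I(b)$ if $c$ is a constructor of $I$. In this system, only instances smaller than the one being defined may be used.

{\bf Matching constraints.} A {\em configuration} for $f$ is a tuple $(C;\Gamma;\vec l;T)$ obtained from the initial one $(P_f;\Delta_f;\vec x;V_f)$ by the steps of Figure \ref{fig-pat}. They refine patterns as in dependent pattern matching \cite{c92}.

\begin{figure}[ht]
\caption{Matching constraints: steps on a declaration $x:A$ of $\Gamma$\label{fig-pat}}
\begin{description}
\item[(red)] Replace $A$ by one of its reducts.
\item[(open)] If $A=\exists\vec\beta|P.A'$, with $\vec\beta$ new and $C\models\exists\vec\beta P$, replace $A$ by $A'$ and $C$ by $C\wedge P$.
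\item[(split)] If $A=I^a\vec u$ with $|\vec u|=n_I$, $x$ occurs in $\vec l$, and $c$ is a constructor of $I$, take new $\vec\beta,\vec y$. Replace the declaration by $\Delta_c(a,\vec\beta,\vec u)$ and $C$ by $C\wedge P_c(a,\vec\beta)$. Substitute $c\,\vec y$ for $x$ in the rest of $\Gamma$, in $\vec l$ and in $T$.
\end{description}
\end{figure}

\begin{lemma}
\label{lem-pat}
Assume that $\mu_0\models P_f$, that $\rho_0\models_{\mu_0}\Delta_f$, and that $X=\ty{V_f}_{\mu_0\rho_0}$ exists. Let $\vec d=\rho_0(\vec x)$. For every configuration $(C;\Gamma;\vec l;T)$, either some $l_k$ clashes with $d_k$, or some pair $(\mu,\rho)$ {\em fits} it, in the following sense: $\mu$ agrees with $\mu_0$ on $\vec\alpha_f$, $\mu\models C$, $\rho\models_\mu\Gamma$, $\vec l$ matches $\vec d$ with $\rho$, and $\ty T_{\mu\rho}=X$.
\end{lemma}

\begin{proof}
The pair $(\mu_0,\rho_0)$ fits the initial configuration, and a clash persists when patterns are instantiated. Assume that $(\mu,\rho)$ fits before a step. After (red), it still fits, by Lemma \ref{lem-red} and (\ref{eq-el}). For (open), $\rho(x)$ belongs to a member of the union, and we update $\mu$ on $\vec\beta$ accordingly.

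For (split), use (\ref{eq-data}). If $\rho(x)$ is in $\mc N$ or contains a constructor other than $c$, the new patterns clash. Otherwise $\rho(x)=c(\vec e)$, where $\vec e$ is a solution of $\Delta_c$ for values of $\vec\beta$ that satisfy $P_c$. Give these values to $\vec\beta$ and $\vec y$. Then $\sem{c\,\vec y}=\rho(x)$, so the substitution changes no interpretation.\qed
\end{proof}

{\bf Overlaps.} Fix a set $\mc B$ of type names. The {\em first-order types} over variables $\vec p$ are
\[
O::=p\mid I^a\,O_1\dots O_{n_I}\mid\exists\vec\alpha|P.O\qquad(I\in\mc B).
\]
We require that, for $I\in\mc B$, the argument types of the constructors of $I$ be first-order over the variables of $\Delta_I$. Booleans, numbers, pairs and lists are examples.

Consider two distinct rules for $f$, renamed apart, with right-hand sides $r$ and $r'$. They are {\em compatible} if their left-hand sides do not unify, or have a most general unifier $\theta$ such that one of the following holds:
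\begin{itemize}
\item[(a)] one rule has a condition $t=\true$, the other has a condition $t'=\false$, and $t\theta=t'\theta$;
\item[(b)] $r\theta\to^*r'\theta$ or $r'\theta\to^*r\theta$;
\item[(c)] $r\theta\downarrow r'\theta$, and $V_f$ is a first-order type without term variables.
\end{itemize}
For instance, (c) allows addition to be defined by recursion on both arguments at once.

\begin{lemma}
\label{lem-over}
Assume that the rules for $f$ are pairwise compatible and that $X=\ty{V_f}_{\mu\rho}$ exists. If some rules fire on $\vec d$ and all their results are in $X$, then the intersection of these results is in $X$.
\end{lemma}

\begin{proof}
Take two rules that fire. Their patterns are linear, have no common variable, and match $\vec d$ with a common $\rho'$. So they have the same constructor at every position where both have one. Hence they unify, and $\theta$ maps each variable of its domain to the subpattern of the other rule at the same position. It follows that $\sem{t\theta}_{\rho'}=\sem t_{\rho'}$ for all $t$. Case (a) is then impossible. By Lemma \ref{lem-red}, the two results are comparable in case (b), and are included in a common clique in cases (b) and (c). If (b) holds for all pairs, the intersection is the least result, and we are done.

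Otherwise $V_f$ is first-order and has no term variables. Call {\em trees} the cliques $\tau::=\{\ok,\nu\}\mid c(\vec\tau)$. By induction, two trees included in a common clique are equal. Call a type {\em flat} if each of its elements includes a tree that belongs to the type. If $X$ is flat, all the results include the same tree of $X$, and so does their intersection.

To see that $X$ is flat, call a clique $d$ {\em tame} if $\El(d)$ is flat or does not exist. We claim that $J_\xi(I,\ka)\cdot e_1\cdots e_{n_I}$ is tame when $I\in\mc B$ and the $e_k$ are tame. Assume this for $\xi$. Since $\mc N$ and unions of flat types are flat, an induction on $O$ shows that $\sem O^{J_\xi}$ is tame when its variables have tame values. So the type $D_I(\ka,\vec e)$ computed from $J_\xi$ is flat if it exists, which is the claim for $\xi+1$. The case $\xi=0$ is trivial. At a limit ordinal, any token of the application already arises at an earlier stage, and (\ref{eq-el}) applies. At the fixed point, we get that $\sem{V_f}$ is tame.\qed
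\end{proof}

\begin{theorem}[Termination criterion]
\label{thm-crit}
Assume that, for every type name $I$:
\begin{enumerate}
\item $\top;\emptyset\vdash^IT_I:\U_j$ for some $j$;
\item for every constructor $c$ of $I$, the level $i_I$ admits the variables $\vec\beta$ of $c$, and $P_c;\Delta_I,\Delta\vdash^IA:\U_{i_I}$ for every prefix $\Delta,y:A$ of $\Delta_c$;
\end{enumerate}
that, for every function symbol $f$:
\begin{enumerate}\setcounter{enumi}{2}
\item $P_f;\emptyset\vdash^fT_f:\U_j$ for some $j$;
\item the rules for $f$ are pairwise compatible;
\end{enumerate}
and that, for every rule $t_1=\fb_1\wedge\dots\wedge t_m=\fb_m\supset f\,\vec l\to r$, there is a configuration $(C_0;\Gamma;\vec l;T)$ such that:
\begin{enumerate}\setcounter{enumi}{4}
\item $C_{k-1};\Gamma\vdash^f_{E_{k-1}}t_k:\exists\vec\beta_k|P_k.\bool^{a_k}$ for $1\le k\le m$, with $\vec\beta_k$ new;
\item $C_m;\Gamma\vdash^f_{E_m}r:T$;
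\end{enumerate}
where $C_k$ is $C_{k-1}\wedge P_k\wedge a_k=\fb_k$, and $E_k$ is the set of the first $k$ conditions.

Then every typable term terminates. In particular, $\to$ is strongly normalizing on typable terms. Moreover, $\downarrow$ is decidable on typable terms.
\end{theorem}

\begin{proof}
By Corollary \ref{cor-sn}, it suffices to prove that all instances are computable. We proceed by induction on $\prec$, treating the instances $(c,\ka\vec\kb)$ of the constructors of $I$ together with $(I,\ka)$. When we treat $(h,\vec\ka)$, the induction hypothesis lets us apply Theorem \ref{thm-sound} to $\vdash^h$ at valuations that map $\vec\alpha_h$ to $\vec\ka$.

Consider $(I,\ka)$. By (1), $\ty{T_I}$ exists. Let $\vec e$ be a solution of $\Delta_I$. By (2), the telescopes that define $D_I(\ka,\vec e)$ are meaningful and of level $i_I$. So this type exists and has level $i_I$. Thus $J(I,\ka)\cdot\vec e=F_{I,\ka}(\vec e)\in\mc U_{i_I}$. Moreover, $\sem c\cdot\vec d=c(\vec d)\in D_I(\ka,\vec e)$ for every solution $\vec d$ of one of these telescopes $\Delta_c$. By Lemma \ref{lem-tel}(3), $(I,\ka)$ and the corresponding instances of its constructors are computable.

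Consider $(f,\vec\ka)$, and let $\mu_0(\vec\alpha_f)=\vec\ka$. By (3), $\ty{T_f}$ exists. Take $\rho_0\models_{\mu_0}\Delta_f$, and let $\vec d$ and $X$ be as in Lemma \ref{lem-pat}. By Lemmas \ref{lem-op}(2) and \ref{lem-tel}(3), we must prove $F_f(\vec d)\in X$. We show that each rule either fails, or fires with a result in $X$.

By Lemma \ref{lem-pat}, either the rule fails by a clash, or some $(\mu,\rho)$ fits its configuration. This pair is valid for $C_0$ and $E_0$. Assume that it is valid for $C_{k-1}$ and $E_{k-1}$. By (5), Theorem \ref{thm-sound} and equation (\ref{eq-data}), there are two cases. Either $\sem{t_k}_\rho\in\mc N$, or $\sem{t_k}_\rho=\sem\fb$ for a boolean $\fb$ and $\mu$ can be updated on $\vec\beta_k$ so as to satisfy $P_k\wedge a_k=\fb$. In the first case, and in the second if $\fb\ne\fb_k$, the $k$-th condition is refuted and the rule fails. Otherwise the updated pair still fits, and is valid for $C_k$ and $E_k$. If we reach $k=m$, the rule fires, and its result is in $\ty T=X$ by (6).

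If all the rules fail, then $F_f(\vec d)=\Omega\in X$. Otherwise $F_f(\vec d)\in X$ by (4) and Lemma \ref{lem-over}.\qed
\end{proof}

The conditions of a rule are used twice in (6). Through $C_m$, they help to show that recursive calls are smaller. Through $E_m$, they take part in conversion, as in the device known as ``smart case''. There is no positivity condition in (2): as in \cite{ap}, data types are defined by well-founded recursion on sizes.

Termination alone does not give consistency, since a symbol without rules is an axiom. Say that $f$ is {\em covered} if there is a finite tree of configurations, rooted at the initial one, with the following properties.
\begin{itemize}
\item The children of an inner node are either the result of one step (red) or (open), or the results of (split) on one variable for all the constructors, possibly none, of its type.
\item Every other node either has an unsatisfiable constraint, or is the configuration used in (5) and (6) for a set of rules whose lists of conditions are the branches of a finite binary decision tree. A single unconditional rule is such a set.
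\end{itemize}

\begin{theorem}[Consistency]
\label{thm-cons}
Under the assumptions of Theorem \ref{thm-crit}, if every function symbol is covered, then there is no term $t$ such that $\top;\emptyset\vdash t:\Pi x{:}\U_0.x$.
\end{theorem}

\begin{proof}
We make three changes to the model. We add $\ok$ to the result of application and of every clause of Definition \ref{def-int}, so that all terms are defined. We no longer require types to contain $\Omega$, so that $\emptyset$ is a type of level $0$. We let $\mc N=\emptyset$. Empty intersections are still $\mc T$.

Lemma \ref{lem-op}(2) now holds up to the addition of $\ok$. Theorem \ref{thm-adeq} and Corollary \ref{cor-sn} are lost, but they were not used for proving computability. The other proofs rely on types containing $\Omega$ in two places only. The first is in the cases (prod) and (abs) of Theorem \ref{thm-sound}, to show that a term is defined, which is now automatic. The second is in Theorem \ref{thm-crit}, when all the rules fail.

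We show that this last case does not occur. Descend the tree of $f$ with a fitting pair, as in the proof of Lemma \ref{lem-pat}. Since $\mc N=\emptyset$, at a (split) the value of the variable starts with some constructor, and we follow the corresponding child. We end at a node whose constraint is satisfied, and which therefore carries a decision tree of rules. By (5), as in the proof of Theorem \ref{thm-crit}, each term tested along the way has the value $\sem\true$ or $\sem\false$. So we reach a rule all of whose conditions hold, and this rule fires.

Hence all instances are computable in the new model. The clique $e=\{\ok\}\cup\code(\emptyset)$ belongs to $\mc U_0$. A term $t$ as in the statement would satisfy $\sem t\cdot e\in\emptyset$.\qed
\end{proof}

\begin{remark}[Equality]
Both theorems remain true with an identity type, through which inductive families can be encoded. For given $i$ and $j$, add
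\begin{align*}
\ms{Id}&:\Pi A{:}\U_i.\,A\Rightarrow A\Rightarrow\U_0,\qquad\ms{refl}:\forall A{:}\U_i.\forall x{:}A.\,\ms{Id}\,A\,x\,x,\\
\ms{tr}&:\forall A{:}\U_i.\forall x{:}A.\forall M{:}(\Pi y{:}A.\,\ms{Id}\,A\,x\,y\Rightarrow\U_j).\\
&\qquad\forall y{:}A.\Pi q{:}\ms{Id}\,A\,x\,y.\;M\,x\,\ms{refl}\Rightarrow M\,y\,q,
\end{align*}
with the rule $\ms{tr}\;\ms{refl}\;z\to z$. The name $\ms{Id}$ is excluded from (data), (split) and $\mc B$.

Let $D_{\ms{Id}}(d,e,e')$ exist when $X=\El(d)$ exists and contains $e$ and $e'$. It is $\mc N\cup\{\sem{\ms{refl}}\}$ if $e$ and $e'$ are related by the equivalence that inclusion generates on $X$, and $\mc N$ otherwise. This type has level $0$. It is unchanged when the arguments grow, or are cut down to one code token and two basis elements. So Lemma \ref{lem-cont} holds, and $\ms{Id}$ and $\ms{refl}$ are computable. For $\ms{tr}$, if $\rho(q)\in\mc N$, the result is $\Omega$. Otherwise $\rho(x)$ and $\rho(y)$ are joined by a zigzag of inclusions in $X$. For every $e$ on it, $\El(\rho(M)\cdot e\cdot\sem{\ms{refl}})$ exists, and it is constant by (\ref{eq-el}). So $\ms{tr}$ is computable.
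\end{remark}

In the examples, distinct symbols are ordered as they are declared, unless stated otherwise.

\begin{example}
For the rules of the introduction, take:
\begin{align*}
\ms{lt}&:[\alpha\beta]\;\N^\alpha\Rightarrow\N^\beta\Rightarrow\exists\gamma|(\gamma=\true\Leftrightarrow\alpha<\beta).\bool^\gamma\\
\ms{Tup}&:[\alpha\beta]\;(\N\Rightarrow\U_0)\Rightarrow\N^\alpha\Rightarrow\N^\beta\Rightarrow\U_0\\
\ms{tab}&:[\alpha\beta]\;\forall A{:}\N\Rightarrow\U_0.\,(\Pi k{:}\N.A\,k)\Rightarrow\Pi i{:}\N^\alpha.\Pi n{:}\N^\beta.\,\ms{Tup}\,A\,i\,n
\end{align*}
Order the instances of $\ms{Tup}$, and those of $\ms{tab}$, by $(\alpha',\beta')\prec(\alpha,\beta)$ iff $\alpha<\alpha'\le\beta'=\beta$. Consider the first rule for $\ms{tab}$, with the initial configuration. The constraint $C_1$ implies $\alpha<\beta$, so the recursive call at $(\alpha+1,\beta)$ is allowed. The right-hand side gets the type $\ms{Pair}\,(A\,i)\,(\ms{Tup}\,A\,(\ms{s}\,i)\,n)$. This is a reduct of $\ms{Tup}\,A\,i\,n$ for $\to_{E_1}$, and we conclude by (conv).
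\end{example}

\begin{example}
Well-founded trees are given by $\W:[\alpha]\,\Pi A{:}\U_0.\Pi B{:}A\Rightarrow\U_0.\,\U_0$, with $\alpha$ of sort $ord_0$ and instances ordered by $<$. We omit the parameters $A,B$ and their implicit quantifiers, and write $\W$ for $\exists\alpha.\W^\alpha$. Take:
\begin{align*}
\ms{sup}&:[\alpha\beta|\beta<\alpha]\;\Pi x{:}A.\,(B\,x\Rightarrow\exists\gamma|\gamma\le\beta.\W^\gamma)\Rightarrow\W^\alpha\\
\ms{rec}&:[\alpha]\;\forall M{:}\W\Rightarrow\U_j.\\
&\qquad(\Pi x{:}A.\Pi g{:}B\,x\Rightarrow\W.\,(\Pi y{:}B\,x.M(g\,y))\Rightarrow M(\ms{sup}\,x\,g))\\
&\qquad\Rightarrow\Pi w{:}\W^\alpha.M\,w
\end{align*}
The constructor has its usual unsized type. Indeed, for $g:B\,x\Rightarrow\W$, rule (bound) provides a $\beta$. So $\ms{sup}\,x\,g:\W$ by ($\exists$elim) and ($\exists$intro), with $\alpha=\beta+1$.

Consider the rule $\ms{rec}\,h\,(\ms{sup}\,x\,g)\to h\,x\,g\,(\lambda y.\ms{rec}\,h\,(g\,y))$. Step (split) gives $\beta<\alpha$, and ($\exists$elim) on $g\,y$ gives $\gamma\le\beta$, so the recursive call is allowed. Here an existential quantifier is eliminated into the variable type $M(g\,y)$ of an arbitrary universe. By ($\exists$elim) and (ext), $\ms{rec}$ also has its unsized type.
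\end{example}

\begin{example}
Streams are given by $\ms{Str}:[\alpha]\,\U_0$, with $\alpha$ a natural number, and by the constructor
\[
\ms{mk}:[\alpha]\,(\forall\beta|\beta<\alpha.\,\ms{Unit}\Rightarrow\ms{Pair}\,\N\,\ms{Str}^\beta)\Rightarrow\ms{Str}^\alpha.
\]
Take $\ms{from}:[\alpha]\,\N\Rightarrow\ms{Str}^\alpha$ and $\ms{next}:[\beta]\,\N\Rightarrow\ms{Unit}\Rightarrow\ms{Pair}\,\N\,\ms{Str}^\beta$, with the rules
\[
\ms{from}\,n\to\ms{mk}\,(\ms{next}\,n)\qquad\ms{next}\,n\,u\to\ms{pair}\,n\,(\ms{from}\,(\ms{s}\,n)).
\]
Let $(\ms{next},\beta)\prec(\ms{from},\alpha)$ if $\beta<\alpha$, and $(\ms{from},\beta)\prec(\ms{next},\beta)$. The premises $\mathrm{safe}$ hold by (top), and the criterion applies. By ($\forall$intro), $\ms{from}\,\ms{0}$ has the type $\forall\alpha.\ms{Str}^\alpha$ of infinite streams.
\end{example}

\begin{example}
The restriction on $V_f$ in (c) cannot be removed. The following is a sized version of the phenomenon studied in \cite{r07}. Take $\ms{g}:[\alpha]\,\bool^\alpha\Rightarrow\bool^\alpha\Rightarrow\bool$ and a symbol $\ms{p}:\exists\alpha.((\bool^\alpha\Rightarrow\bool)\Rightarrow\bool)$ of arity $0$, with the rules
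\[
\ms{g}\,\true\,\false\to\ms{g}\,\true\,\false\qquad
\ms{p}\to\lambda k.(\lambda z.\true)\,(k\,\fb)\quad(\fb\in\{\true,\false\}).
\]
The first rule is accepted because its matching constraint is unsatisfiable. The two rules for $\ms{p}$ satisfy (6), and both right-hand sides reduce to $\lambda k.\true$. By ($\exists$elim), $\ms{p}\,(\lambda x.\ms{p}\,(\lambda y.\ms{g}\,x\,y))$ has type $\bool$. Yet it reduces to a term containing $\ms{g}\,\true\,\false$.
\end{example}

\section{Conclusion and future work}

Quantified size constraints give a termination criterion for conditional rewriting in an impredicative type theory with universes and type-level computation. Recursive definitions unfold by reduction, unsized types are recovered by quantification without a largest size, and exhaustive definitions preserve consistency. Several questions remain.

\begin{itemize}
\item Our left-hand sides are linear constructor patterns. The non-linear patterns of \cite{br} and the matching on defined symbols of \cite{b05} are not covered.
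\item We decide conversion, but we give no algorithm for finding typing derivations or for inferring constraints. The bidirectional algorithm of \cite{br} is a natural starting point.
\item The calculi of \cite{bgp,clb} are not subsystems of ours, and we do not claim their normalization conjectures. In particular, for $i>0$, our encoding of trees that branch over a type of $\U_i$ uses the sort $ord_i$, which places them in $\U_{i+1}$.
\item The inaccessible cardinals make the treatment of universes uniform. We have not tried to minimize this assumption.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ap} A. Abel and B. Pientka. Wellfounded recursion with copatterns. In {\em Proc. ICFP}, 2013.
\bibitem{avw} A. Abel, A. Vezzosi and T. Winterhalter. Normalization by evaluation for sized dependent types. In {\em Proc. ICFP}, 2017.
\bibitem{bgp} G. Barthe, B. Gr\'egoire and F. Pastawski. CIC\^{}: type-based termination of recursive definitions in the Calculus of Inductive Constructions. In {\em Proc. LPAR}, 2006.
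\bibitem{berger} U. Berger. Continuous semantics for strong normalization. In {\em Proc. CiE}, 2005.
\bibitem{b04} F. Blanqui. A type-based termination criterion for dependently-typed higher-order rewrite systems. In {\em Proc. RTA}, 2004.
\bibitem{b05} F. Blanqui. Definitions by rewriting in the Calculus of Constructions. {\em Math. Struct. Comput. Sci.}, 15(1), 2005.
\bibitem{br} F. Blanqui and C. Riba. Combining typing and size constraints for checking the termination of higher-order conditional rewrite systems. In {\em Proc. LPAR}, 2006. arXiv:cs/0609013.
\bibitem{clb} J. Chan, Y. Li and W. J. Bowman. Is sized typing for Coq practical? {\em J. Funct. Program.}, 33, 2023.
\bibitem{c92} T. Coquand. Pattern matching with dependent types. In {\em Proc. Workshop on Types for Proofs and Programs}, 1992.
\bibitem{cs} T. Coquand and A. Spiwack. A proof of strong normalisation using domain theory. {\em Log. Methods Comput. Sci.}, 3(4), 2007.
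\bibitem{glt} J.-Y. Girard, Y. Lafont and P. Taylor. {\em Proofs and Types}. Cambridge University Press, 1989.
\bibitem{gs} B. Gr\'egoire and J. L. Sacchini. On strong normalization of the Calculus of Constructions with type-based termination. In {\em Proc. LPAR}, 2010.
\bibitem{hps} J. Hughes, L. Pareto and A. Sabry. Proving the correctness of reactive systems using sized types. In {\em Proc. POPL}, 1996.
\bibitem{lob} B. Laarakker, D. Otten and B. van den Berg. Constructing (co)inductive types via large sizes. arXiv:2602.18921, 2026.
\bibitem{lmm} S. Lucas, C. March\'e and J. Meseguer. Operational termination of conditional term rewriting systems. {\em Inf. Process. Lett.}, 95(4), 2005.
\bibitem{m00} A. Miquel. A model for impredicative type systems, universes, intersection types and subtyping. In {\em Proc. LICS}, 2000.
\bibitem{m01} A. Miquel. The implicit Calculus of Constructions. In {\em Proc. TLCA}, 2001.
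\bibitem{r07} C. Riba. Strong normalization as safe interaction. In {\em Proc. LICS}, 2007.
\bibitem{r08} C. Riba. Union of reducibility candidates for orthogonal constructor rewriting. In {\em Proc. CiE}, 2008.
\bibitem{sac} J. L. Sacchini. {\em On type-based termination and dependent pattern matching in the Calculus of Inductive Constructions}. PhD thesis, Mines ParisTech, 2011.
\bibitem{xi} H. Xi. Dependent types for program termination verification. {\em Higher-Order Symb. Comput.}, 15(1), 2002.
\end{thebibliography}

\end{document}
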